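\documentclass[12pt,reqno]{amsart}

\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newcommand{\sym}{\operatorname{Sym}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\dd}{\mathop{}\!\mathrm d}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[The symmetric cube moment without stationary phase]
{The first moment of symmetric cube $L$-functions without stationary phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

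\begin{document}

\begin{abstract}
We give a short proof of the theorem of Huang and S\"odergren that evaluates, with a power saving, the average of $L(1/2,\sym^3\phi)$ over Hecke--Maass forms whose spectral parameter lies in a short interval.

The two Poisson summations in their argument are combined into one exact identity, whose integral transform is the unitary Airy propagator. This transform is then bounded by means of Bessel's differential equation and Plancherel's theorem. The proof needs no stationary phase, no dyadic decomposition and no truncation of sums.
\end{abstract}
\maketitle

\section{Introduction}

The size and the non-vanishing of central $L$-values in a family are usually studied through moments. For families of $\GL(2)$ forms the main tools are the Petersson and Kuznetsov formulas, and the difficulty grows quickly with the degree of the $L$-function.

For the symmetric square there is a large literature, of which we mention Lau \cite{Lau}, Khan \cite{Khan} and Balkanova--Frolenkov \cite{BF26}. Much less is known about the symmetric cube, whose automorphy is due to Kim--Shahidi \cite{KS}. Over $\mathbb Q(\sqrt{-3})$, Herman \cite{Herman} used the Kuznetsov formula to study averages of Fourier coefficients at cubes, and Hoffstein--Jung--Lee \cite{HJL} obtained infinitely many non-vanishing central values. Recently Huang--S\"odergren \cite{HS} proved an asymptotic formula for the first moment over Maass forms of level one. From it they deduced results on non-vanishing, on the Lindel\"of hypothesis for almost all forms, and on cubic periods.

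In this paper we give a simpler proof of their asymptotic formula, for the same test functions and with the same error term.

\subsection{Main result}

Let $\mathcal B$ be an orthonormal basis of Hecke--Maass cusp forms for $\SL_2(\Z)$, of both parities. A form $\phi\in\mathcal B$ has Laplace eigenvalue $1/4+t_\phi^2$ with $t_\phi>1$, Hecke eigenvalues $\lambda_\phi(n)$, and Satake parameters $\alpha_\phi(p)^{\pm1}$. For $m=2,3$ put
\[
  L(s,\sym^m\phi)=\prod_p\prod_{j=0}^m
  \bigl(1-\alpha_\phi(p)^{m-2j}p^{-s}\bigr)^{-1}.
\]
We fix an even entire function $h$, real on $\R$, which satisfies
\[
  h^{(j)}(x+iy)\ll_{A,B,j}(1+|x|)^{-A}\qquad(|y|\le B)
\]
for all $A,B,j\ge0$.

\begin{theorem}[Huang--S\"odergren]\label{thm:main}
Fix $0<\delta<1/8$ and $\eps>0$. For large $T$ and $1\le M\le T^{1-\delta}$,
\[
  \sum_{\phi\in\mathcal B}
   \frac{h((t_\phi-T)/M)}{L(1,\sym^2\phi)}
   L\!\left(\tfrac12,\sym^3\phi\right)
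   =\frac13 TM\int_{\R} h(x)\dd x
   +O_{h,\delta,\eps}\!\left(\frac{T^{5/2+\eps}}M\right).
\]
\end{theorem}

\begin{remark}
In \cite[Theorem~1.1]{HS} this is stated for $T^{3/4+\delta}\le M\le T^{1-\delta}$, where the error term is smaller than $TM$ by a power of $T$. That lower bound on $M$ is not needed in the proof below.
\end{remark}

We keep the arithmetic skeleton of \cite{HS}: the expansion of $L(s,\sym^3\phi)$ in Hecke eigenvalues, and the idea of moving a factor $\e(-m^3/(27ac))$ into the complete sum between two Poisson summations. Two Poisson summations with a cubic factor between them also occur in Herman's work \cite[\S\S4--6]{Herman}, for a fixed test function and a cubic nebentypus. Everything that we take from \cite{HS} is proved again here.

What changes is the analysis. In \cite{HS} the sums are truncated and cut into dyadic blocks, and three oscillatory integrals are treated in succession. The first two require a uniform stationary phase theorem and expansions of the resulting phases, and the third requires a second derivative test and a division into cases. We replace this by an upper bound for the Bessel transform (Lemma~\ref{lem:bessel}) and an $L^2$ computation with one function that does not depend on the modulus (Lemma~\ref{lem:norms}). The treatment of the complete sums is also shorter. A change of variables takes the place of the two Gauss sum evaluations at good primes, and all other primes are handled together.

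\subsection{Sketch of the proof of Theorem~\ref{thm:main}}

Put $X=TM$. The Kuznetsov formula leads to the sums
\[
  \sum_{n\ge1}S(1,an^3;c)\,u(n/N),\qquad
  \frac{4\pi\sqrt{aN^3}}{c}=X.
\]
Here $u(z)$ is a multiple of $z^{-s}\mathcal H(Xz^{3/2})$, where $\mathcal H$ is the Bessel transform of the spectral weight. It is normalized to be of size $1$ for $z\asymp1$. Take $a=1$. The critical range is $N\asymp T^2$, $c\asymp T^2/M$, where Weil's bound gives a total of $T^{5/2+\eps}$. We therefore have to save a factor $M$.

Let $U$ be the operator that multiplies the Fourier transform by $\e(16\pi^2\xi^3/(27X^2))$. Poisson summation gives the exact identity
\[
  \sum_n S(1,n^3;c)\,u\!\left(\frac nN\right)
  =\sum_\ell\mathfrak S(\ell)\,(Uu)\!\left(\frac{\ell}{27N}\right),
\]
in which the complete sums $\mathfrak S(\ell)$ are typically $O(c^{1/2+\eps})$, like the Kloosterman sums. So it is enough to show that $\|Uu\|_1\ll1/M$.

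The operator $U$ is unitary, and it turns the Airy operator
\begin{equation}\label{eq:airy}
  \A=z+\frac4{9X^2}\frac{\dd^2}{\dd z^2}
\end{equation}
into multiplication by $z$. By Cauchy--Schwarz, $\|Uu\|_1^2\ll\|u\|_2\|\A u\|_2$. Under the substitution $y=Xz^{3/2}$, Bessel's equation for $J_{2it}(y)$ becomes the equation $\A u=0$, up to terms of size $t^2/X^2\asymp M^{-2}$. Hence $\|\A u\|_2\ll M^{-2}$, and this is the required saving.

This use of $\A$ is borrowed from the theory of the Korteweg--de Vries equation, where $U$ is the linear flow and the product $\|u\|_2\|\A u\|_2$ appears in dispersive estimates; see Hayashi--Naumkin \cite{HN} and C\^ote--Vega \cite{CV}. For a different use of differential equations in moment problems, see Balkanova--Frolenkov \cite{BF21}.

\subsection*{Organization and notation}

Section~\ref{sec:prelim} states the published results that we use and prepares the approximate functional equation. The theorem is proved in Section~\ref{sec:proof}.

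As usual, $\e(x)=e^{2\pi ix}$, $\e_q(x)=\e(x/q)$ and $\widehat f(\xi)=\int_\R f(x)\e(-\xi x)\dd x$. The norm of $L^p(\R)$ is $\|\cdot\|_p$, and $\tau$ is the divisor function. We write $\mathcal P$ for the set of powerful numbers, that is, of $a\ge1$ such that $p\mid a$ implies $p^2\mid a$. Implied constants may depend on $h$, $\delta$ and the small positive number $\eps$. For the Mellin variable $w$ we put
\[
  \theta=\Re w,\qquad \dd\mu(w)=\frac{e^{w^2}}{2\pi i\,w}\dd w.
\]
The notation $A\lesssim B$ means that $A\ll e^{C|w|}B$ for some constant $C$. The factor $e^{C|w|}$ is integrable against $\dd\mu$ on each vertical line $\theta\ne0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Functional equation and standard bounds}

Let $\kappa=0$ for even $\phi$ and $\kappa=1$ for odd $\phi$, and set
\[
  \gamma_\phi(s)=\pi^{-2s}\prod_{\nu=\pm1,\pm3}
  \Gamma\!\left(\frac{s+\kappa+i\nu t_\phi}2\right).
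\]
A form of level one is neither dihedral nor tetrahedral, so its symmetric cube is cuspidal on $\GL(4)$ by Kim--Shahidi \cite[Theorem~6.1]{KS}. The lift is self-dual, has conductor $1$, and has root number $i^{4\kappa}=1$. Thus $\gamma_\phi(s)L(s,\sym^3\phi)$ is entire, bounded in vertical strips, and invariant under $s\mapsto1-s$. By Molteni \cite[Theorem~4]{Molteni}, the Dirichlet coefficients $A_\phi(n)$ of $L(s,\sym^3\phi)$ satisfy $\sum_{n\le x}|A_\phi(n)|/n\ll(t_\phi x)^\eps$. Consequently
\begin{equation}\label{eq:edge}
  L(s,\sym^3\phi)\ll t_\phi^\eps\qquad(\Re s\ge1+\eps).
\end{equation}
For the Riemann zeta function we need two classical bounds \cite[(3.11.8), Theorem~7.5]{Titchmarsh}. For fixed $1/2<\sigma<1$ and $V\ge1$,
\begin{equation}\label{eq:zeta}
  \frac1{\zeta(1+it)}\ll\log(2+|t|),\qquad
  \int_{-V}^V|\zeta(\sigma+it)|^4\dd t\ll_\sigma V.
\end{equation}

\subsection{Expansion in Hecke eigenvalues}

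The next identity is that of \cite[Lemma~2.3]{HS}, written with a powerful number in place of two variables. It applies to $\lambda=\lambda_\phi$, and also to $\lambda(n)=\tau_{it}(n)=\sum_{bd=n}(b/d)^{it}$.

\begin{lemma}\label{lem:hecke}
Let $\lambda$ be multiplicative, with $\lambda(p^j)=\alpha_p^j+\alpha_p^{j-2}+\dots+\alpha_p^{-j}$ and $p^{-1/2}\le|\alpha_p|\le p^{1/2}$. For $\Re s>5/2$ we have, with absolute convergence,
\[
  \prod_p\prod_{\nu=\pm1,\pm3}(1-\alpha_p^\nu p^{-s})^{-1}
  =\zeta(4s)\sum_{a\in\mathcal P}\sum_{n\ge1}\frac{\lambda(an^3)}{(an)^s}.
\]
\end{lemma}

\begin{proof}
Convergence follows from $|\lambda(m)|\le\tau(m)\sqrt m$. Write $x=p^{-s}$ and $\alpha=\alpha_p$; by continuity we may assume $\alpha\ne\pm1$. As $\lambda(p^j)=(\alpha^{j+1}-\alpha^{-j-1})/(\alpha-\alpha^{-1})$, the Euler factor of the double sum is $(F(\alpha)-F(\alpha^{-1}))/(\alpha-\alpha^{-1})$, where
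\[
  F(\alpha)=\frac{\alpha}{1-x\alpha^3}\left(1+\frac{x^2\alpha^2}{1-x\alpha}\right).
\]
Now
\begin{align*}
  F(\alpha)\prod_\nu(1-x\alpha^\nu)
  &=\alpha(1-x\alpha+x^2\alpha^2)(1-x\alpha^{-1})(1-x\alpha^{-3})\\
  &=\alpha+x^4\alpha^{-1}-(x+x^3)(\alpha^2+1+\alpha^{-2})+x^2\sum_\nu\alpha^\nu.
\end{align*}
Only the first two terms change under $\alpha\mapsto\alpha^{-1}$. The Euler factor is therefore $(1-x^4)\prod_\nu(1-x\alpha^\nu)^{-1}$.
\end{proof}

\subsection{Approximate functional equation}

For $|\Im t|<4$ put
\[
  Q(t)=\frac{3(t^2+16)}{4\pi^2},\qquad
  P(t)=\prod_{j=-6}^6\left(\frac{t^2+j^2/4}{t^2+16}\right)^4.
\]
Since $\Re Q(t)>0$, the principal power $Q(t)^w$ is holomorphic in this strip. The factor $P(t)$ is $1+O(t^{-2})$ on the real line, and it vanishes to order $8$ at each point $ij/2$ with $|j|\le6$. Inserting such zeros to allow contour shifts is a familiar device; compare \cite[Chapter~3]{Motohashi}.

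\begin{lemma}\label{lem:afe}
For every $\phi\in\mathcal B$,
\[
  L\!\left(\tfrac12,\sym^3\phi\right)
  =2\int_{(4)}L\!\left(\tfrac12+w,\sym^3\phi\right)
   P(t_\phi)Q(t_\phi)^w\dd\mu(w)+O(t_\phi^{-1+\eps}).
\]
\end{lemma}

\begin{proof}
Write $t=t_\phi$. By Cauchy's theorem and the functional equation,
\[
  L\!\left(\tfrac12,\sym^3\phi\right)
  =2\int_{(1/2+\eps)}L\!\left(\tfrac12+w,\sym^3\phi\right)
   \frac{\gamma_\phi(1/2+w)}{\gamma_\phi(1/2)}\dd\mu(w).
\]
On this line we claim that
\begin{equation}\label{eq:stirling}
  \frac{\gamma_\phi(1/2+w)}{\gamma_\phi(1/2)}-P(t)Q(t)^w\lesssim t^{2\theta-2}.
\end{equation}
For $y\ge1/2$, fixed $\Re z>0$ and $z\ll\sqrt y$, Stirling's formula gives
\[
  \Gamma(z+iy)\Gamma(z-iy)
  =2\pi y^{2z-1}e^{-\pi y}\bigl(1+O((1+|z|)^3y^{-2})\bigr),
\]
because the terms of order $1/y$ in the two factors cancel. With $y=t/2$ and $y=3t/2$, this proves \eqref{eq:stirling} for $|w|\le\sqrt t$. For $|w|>\sqrt t$, both terms in \eqref{eq:stirling} are $\lesssim t^{2\theta}\le|w|^4t^{2\theta-2}$. Now insert \eqref{eq:stirling}, bound the error by \eqref{eq:edge}, and move the remaining integral to $\theta=4$.
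\end{proof}

\subsection{Poisson summation and Weil's bounds}

Let $\mathcal W$ be the space of absolutely continuous functions $f$ on $\R$ with $f,f'\in L^1$. If $f\in\mathcal W$ and $K\colon\Z\to\mathbb C$ has period $q$, then
\begin{equation}\label{eq:poisson}
  \sum_{n\in\Z}K(n)f(n)
  =\frac1q\sum_{m\in\Z}\Bigl(\sum_{x\bmod q}K(x)\e_q(mx)\Bigr)\widehat f(m/q),
\end{equation}
where the $m$-sum is the limit of its symmetric partial sums. Indeed, $\sum_kf(x+kq)$ is absolutely continuous, so its Fourier series converges to it everywhere. For $L>0$ we also have the Sobolev--Gallagher inequality \cite{Gallagher}
\begin{equation}\label{eq:sampling}
  \sum_{\ell\in\Z}|f(\ell/L)|\le L\|f\|_1+\|f'\|_1.
\end{equation}
It follows by summing $|f(\ell/L)|\le\int_I(L|f|+|f'|)$, where $I=[\ell/L,(\ell+1)/L]$.

The Kloosterman sum $S(m,n;c)=\sum^*_{d\bmod c}\e_c(md+n\bar d)$ satisfies
\begin{equation}\label{eq:weil}
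  |S(m,n;c)|\le\tau(c)\sqrt c\qquad\text{if }(m,c)=1;
\end{equation}
see \cite[Corollary~11.12]{IK}. Let $p\ge5$, let $\chi$ be the quadratic character of $\F_p$, and let $\psi$ be a nontrivial additive character. If $f_3$ is a cubic polynomial and $f_2$ is a quadratic polynomial with distinct roots, then \cite[Chapter~II, Theorems~2E and~2G]{Schmidt}
\begin{equation}\label{eq:weil2}
  \Bigl|\sum_{y\in\F_p}\psi(f_3(y))\Bigr|\le2\sqrt p,\qquad
  \Bigl|\sum_{y\in\F_p}\chi(f_2(y))\psi(f_3(y))\Bigr|\le4\sqrt p.
\end{equation}

\subsection{The Kuznetsov formula}

Put $\omega_\phi=2/L(1,\sym^2\phi)$. Let $G$ be even, and holomorphic with rapid decay in $|\Im t|\le1$. For $m\ge1$, the Kuznetsov formula (\cite{Kuznetsov}, \cite[Theorem~2.2]{Motohashi}) reads
\begin{equation}\label{eq:kuz}
\begin{split}
  &\sum_{\phi\in\mathcal B}\omega_\phi\lambda_\phi(m)G(t_\phi)
  +\frac1\pi\int_\R\frac{\tau_{it}(m)G(t)}{|\zeta(1+2it)|^2}\dd t\\
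  &\qquad=\frac{\mathbf 1_{m=1}}{\pi^2}\int_\R t\tanh(\pi t)G(t)\dd t
  +\sum_{c\ge1}\frac{S(1,m;c)}c\,\mathcal H_G\!\left(\frac{4\pi\sqrt m}c\right),
\end{split}
\end{equation}
where
\[
  \mathcal H_G(y)=\frac{2i}\pi\int_\R J_{2it}(y)\frac{tG(t)}{\cosh(\pi t)}\dd t.
\]
We also use Kuznetsov's bound \cite[Theorem~6]{Kuznetsov}
\begin{equation}\label{eq:weyl}
  \sum_{t_\phi\le V}\omega_\phi\ll V^2.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Throughout this section $X=TM$, so that $M^2\le X\le T^2$.

\subsection{Applying the Kuznetsov formula}

Define
\[
  g(t)=h\!\left(\frac{t-T}M\right)+h\!\left(\frac{t+T}M\right),\qquad
  G_w(t)=g(t)P(t)Q(t)^w,
\]
and let $\mathcal M$ be the sum in Theorem~\ref{thm:main} with $g(t_\phi)$ in place of $h((t_\phi-T)/M)$. By Lemma~\ref{lem:afe} and \eqref{eq:weyl},
\[
  \mathcal M=\int_{(4)}\sum_{\phi\in\mathcal B}\omega_\phi G_w(t_\phi)
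  L\!\left(\tfrac12+w,\sym^3\phi\right)\dd\mu(w)+O(T^{1+\eps}).
\]
We expand the $L$-function by Lemma~\ref{lem:hecke}, apply \eqref{eq:kuz} with $m=an^3$, and use Lemma~\ref{lem:hecke} again in the continuous spectrum. This gives
\begin{equation}\label{eq:decomposition}
  \mathcal M=\mathcal D-\mathcal E+\mathcal O+O(T^{1+\eps}),
\end{equation}
where
\begin{align}
  \mathcal D&=\frac1{\pi^2}\int_\R t\tanh(\pi t)
     \int_{(4)}\zeta(2+4w)G_w(t)\dd\mu(w)\dd t,\notag\\
  \mathcal E&=\frac1\pi\int_\R\frac1{|\zeta(1+2it)|^2}
     \int_{(4)}G_w(t)\prod_{\nu=\pm1,\pm3}\zeta\!\left(\tfrac12+w+i\nu t\right)
     \dd\mu(w)\dd t,\notag\\
  \mathcal O&=\sum_{a\in\mathcal P}\sum_{c\ge1}\frac1c
     \int_{(4)}\zeta(2+4w)Z_{a,c}(w)\dd\mu(w),\label{eq:O}
\end{align}
and
\begin{equation}\label{eq:Z}
  Z_{a,c}(w)=\sum_{n\ge1}\frac{S(1,an^3;c)}{(an)^{1/2+w}}\,
  \mathcal H_{G_w}\!\left(\frac{4\pi\sqrt{an^3}}c\right).
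\end{equation}
All rearrangements are justified by absolute convergence. For $\mathcal O$ this follows from $|S(1,an^3;c)|\le c$ and the bound $\mathcal H_{G_w}(y)\lesssim T^{O(1)}y^2$, which is contained in Lemma~\ref{lem:bessel} below.

\begin{lemma}\label{lem:diag}
We have $\mathcal D=\frac13TM\int_\R h(x)\dd x+O(MT^{1/2+\eps})$ and $\mathcal E\ll T^{1+\eps}$.
\end{lemma}

\begin{proof}
Since $T/M\ge T^\delta$, the part of either integral outside $T/2\le|t|\le2T$ is $O(1)$. In $\mathcal D$ we move to the line $\theta=-1/4+\eps/2$, which contributes $O(MT^{1/2+\eps})$. As $h$ is even, the pole at $w=0$ contributes
\[
  \frac{2\zeta(2)}{\pi^2}\int_\R t\,h\!\left(\frac{t-T}M\right)\dd t+O(1)
  =\frac13TM\int_\R h(x)\dd x+O(1).
\]
In $\mathcal E$ we move to $\theta=\eps/3$. The residues at $w=1/2-i\nu t$ are exponentially small because of the factor $e^{w^2}$. On the new line $G_w(t)\lesssim T^{2\eps/3}$, and H\"older's inequality and \eqref{eq:zeta} give
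\[
  \int_{|t|\le2T}\frac{\prod_\nu|\zeta(1/2+w+i\nu t)|}{|\zeta(1+2it)|^2}\dd t
  \ll(T+|w|)\log^2T.\qedhere
\]
\end{proof}

\subsection{A bound for the Bessel transform}

It is well known that transforms such as $\mathcal H_{G_w}(y)$ are small when $y$ is well below $TM$; see, for example, \cite[\S4]{Li}. We need only an upper bound, and the recurrence relations for $J_\nu$ provide one.

\begin{lemma}\label{lem:bessel}
For $0\le\theta\le4$, $k\in\{0,1\}$, $j\in\{0,1,2\}$ and $y>0$,
\[
  \mathcal H^{(j)}_{t^{2k}G_w}(y)\lesssim
  T^{2\theta+2k}\frac X{\sqrt y}\min\left(1,\frac yX\right)^4.
\]
\end{lemma}

\begin{proof}
We first recall Sonin's argument (cf.\ \cite[\S7.31]{Szego}) for the bound
\begin{equation}\label{eq:sonin}
  |J_{2it}(y)|\le e^{\pi|t|}y^{-1/2}\qquad(t\in\R).
\end{equation}
The function $f(y)=\sqrt y\,J_{2it}(y)$ solves $f''+\rho f=0$ with $\rho=1+(4t^2+\frac14)y^{-2}$. So $|f|^2+|f'|^2/\rho$ has derivative $-\rho'\rho^{-2}|f'|^2\ge0$. By Hankel's asymptotic formula \cite[\S7.21]{Watson}, its limit as $y\to\infty$ is $\frac2\pi\cosh(2\pi t)$. This proves \eqref{eq:sonin}.

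For $0\le r\le6$, say that $\varphi$ has \emph{class $r$} if it is holomorphic on $|\Im t|\le r/2$, vanishes to order at least $r$ at each point of $\frac i2\Z$ in this strip, and satisfies there
\begin{equation}\label{eq:class}
  \frac{\dd^n}{\dd t^n}\bigl(e^{\pm\pi t}\varphi(t)\bigr)
  \lesssim_{n,A}M^{-n}\left(1+\frac{|t\mp T|}M\right)^{-A}
  \qquad(\pm\Re t\ge0)
\end{equation}
for both signs and all $n,A\ge0$. Because $T/M\ge T^\delta$, for $|t|\le T/2$ the condition \eqref{eq:class} just says that each derivative is smaller than every power of $T$. The function
\[
  \varphi_0(t)=T^{-2\theta}\left(\frac tT\right)^{2k+1}\frac{G_w(t)}{\cosh(\pi t)}
\]
has class $6$. Indeed, $P$ supplies the zeros, and $g^{(n)}$ obeys the bound in \eqref{eq:class}. The remaining factor of $e^{\pm\pi t}\varphi_0$ has $n$th derivative $\lesssim1$ for $|t|\le T/2$, and $\lesssim T^{-n}(|t|/T)^{11}$ otherwise.

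Let $\varphi$ have class $r\ge1$. Put $\eta(t)=T\varphi(t)/t$ and
\[
  D\varphi(t)=\frac{\varphi(t-\frac i2)-\varphi(t+\frac i2)}2,\qquad
  R\varphi(t)=\frac M{4i}\Bigl(\eta\bigl(t-\tfrac i2\bigr)+\eta\bigl(t+\tfrac i2\bigr)\Bigr).
\]
Clearly $D\varphi$ has class $r-1$, and the same holds for $R\varphi$. To see this, note that $\eta$ loses only one order of vanishing, at $0$, and still satisfies \eqref{eq:class}; for $|t|\le1$ use $\eta(t)=T\int_0^1\varphi'(xt)\dd x$. With $\eta_\pm(t)=e^{\pm\pi t}\eta(t)$ we then have
\[
  e^{\pm\pi t}R\varphi(t)
  =\pm\frac M4\Bigl(\eta_\pm\bigl(t-\tfrac i2\bigr)-\eta_\pm\bigl(t+\tfrac i2\bigr)\Bigr).
\]
The difference is an integral of $\eta_\pm'$ over a segment of length $1$, which recovers the factor $M$.

Write $I\varphi(y)=\int_\R J_{2it}(y)\varphi(t)\dd t$. Insert the relations
\[
  2J_\nu'(y)=J_{\nu-1}(y)-J_{\nu+1}(y),\qquad
  2\nu J_\nu(y)=y\bigl(J_{\nu-1}(y)+J_{\nu+1}(y)\bigr),
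\]
and shift the contours by $\pm i/2$. For $\varphi$ of class $r\ge1$ this yields
\[
  (I\varphi)'=ID\varphi,\qquad I\varphi=\frac yX\,IR\varphi.
\]
These steps are legitimate because, by its power series, $J_{2it}(y)\ll e^{\pi|t|}(1+|t|)^{O(1)}$ in horizontal strips, locally uniformly in $y>0$. Hence
\[
  (I\varphi_0)^{(j)}=ID^j\varphi_0=(y/X)^4\,IR^4D^j\varphi_0.
\]
By \eqref{eq:sonin} and \eqref{eq:class}, $I\varphi(y)\lesssim My^{-1/2}$ for $\varphi$ of any class. The lemma follows, since $\mathcal H_{t^{2k}G_w}=\frac{2i}\pi T^{2\theta+2k+1}I\varphi_0$.
\end{proof}

\subsection{The Airy transform}

Define $U$ on tempered distributions by
\[
  \widehat{Uf}(\xi)=\e\!\left(\frac{16\pi^2\xi^3}{27X^2}\right)\widehat f(\xi).
\]
It is unitary on $L^2(\R)$ and commutes with differentiation. Recall the operator $\A$ from \eqref{eq:airy}. Applying $\frac i{2\pi}\frac{\dd}{\dd\xi}$ to the definition of $U$ shows that $z\,Uf=U\A f$.

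Suppose that $f$ and $\A f$ lie in $L^2$. For any $b>0$, Cauchy--Schwarz gives
\[
  \|Uf\|_1^2\le\frac\pi b\int_\R(b^2+z^2)|Uf(z)|^2\dd z
  =\pi\bigl(b\|f\|_2^2+b^{-1}\|\A f\|_2^2\bigr).
\]
Optimizing in $b$, we obtain a form of Carlson's inequality \cite{Carlson}:
\begin{equation}\label{eq:carlson}
  \|Uf\|_1^2\le2\pi\|f\|_2\|\A f\|_2.
\end{equation}

Now put $s=1/2+w$ and $H_k=T^{-2\theta-2k}X^{-1/2}\mathcal H_{t^{2k}G_w}$, and define
\begin{equation}\label{eq:u}
  u(z)=z^{-s}H_0(Xz^{3/2})\quad(z>0),\qquad u(z)=0\quad(z\le0),\qquad v=Uu.
\end{equation}

\begin{lemma}\label{lem:norms}
Let $1/4<\theta\le3/2$. Then $u,v\in\mathcal W$, and
\[
  \|v\|_1\lesssim\frac1M,\qquad\|v'\|_1\lesssim\frac XM.
\]
\end{lemma}

\begin{proof}
Let $z>0$ and $y=Xz^{3/2}$. Lemma~\ref{lem:bessel} says that
\begin{equation}\label{eq:Hbound}
  H_k^{(j)}(y)\lesssim\min(z^{21/4},z^{-3/4})\qquad(k\le1,\ j\le2).
\end{equation}
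The chain rule gives
\[
  \A u(z)=z^{1-s}\bigl(H_0''(y)+H_0(y)\bigr)
  +\frac{1-4s}{3X}z^{-s-1/2}H_0'(y)+\frac{4s(s+1)}{9X^2}z^{-s-2}H_0(y).
\]
Bessel's equation for $J_{2it}$ gives $H_0''+H_0=-y^{-1}H_0'-4T^2y^{-2}H_1$. Therefore
\[
  \A u(z)=-\frac4{M^2}z^{-s-2}H_1(y)-\frac{2+4s}{3X}z^{-s-1/2}H_0'(y)
  +\frac{4s(s+1)}{9X^2}z^{-s-2}H_0(y).
\]
Since $X\ge M^2$, all three coefficients are $\lesssim M^{-2}$. It follows that each of
\begin{equation}\label{eq:four}
  u,\qquad X^{-1}u',\qquad M^2\A u,\qquad X^{-1}M^2(\A u)'
\end{equation}
is a linear combination, with coefficients $\lesssim1$, of boundedly many terms $z^{-s-\beta}H_k^{(j)}(y)$ with $-1/2\le\beta\le3$, $k\le1$ and $j\le2$. By \eqref{eq:Hbound} and $\Re s\le2$, all four functions are
\[
  \lesssim\min(z^{1/4},z^{-3/4-\theta}).
\]
In particular they tend to $0$ as $z\to0$, so the derivatives just computed are also the distributional derivatives on $\R$. Moreover, the functions \eqref{eq:four} lie in $L^1$ and have $L^2$ norms $\lesssim1$. As $\A(u')=(\A u)'-u$, we obtain
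\[
  \|u\|_2\|\A u\|_2\lesssim M^{-2},\qquad
  \|u'\|_2\|\A(u')\|_2\lesssim X^2M^{-2}.
\]
It remains to apply \eqref{eq:carlson} to $u$ and to $u'$, noting that $v'=U(u')$.
\end{proof}

\subsection{Applying Poisson summation}

For $a,c\ge1$ put $q=27ac$ and
\[
  \mathfrak C(m)=\sum_{x\bmod c}S(1,ax^3;c)\e_c(mx),\qquad
  \mathfrak S(\ell;a,c)=\frac1q\sum_{m\bmod q}\mathfrak C(m)\e_q(-m^3-\ell m).
\]
Up to normalization and the sign of $\ell$, these are the complete sums of \cite{HS}.

\begin{lemma}\label{lem:summation}
Let $u$ and $v$ be as in Lemma~\ref{lem:norms}, and define $N>0$ by $4\pi\sqrt{aN^3}=cX$. Then
\[
  \sum_{n\in\Z}S(1,an^3;c)\,u\!\left(\frac nN\right)
  =\sum_{\ell\in\Z}\mathfrak S(\ell;a,c)\,v\!\left(\frac\ell{27aN}\right).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:poisson} modulo $c$ on the left and modulo $q$ on the right. The two sides become
\[
  \frac Nc\sum_m\mathfrak C(m)\,\widehat u\!\left(\frac{mN}c\right)
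  \qquad\text{and}\qquad
  \frac Nc\sum_m\mathfrak C(m)\e_q(-m^3)\,\widehat v\!\left(\frac{mN}c\right).
\]
These agree term by term, because the choice of $N$ gives $\widehat v(mN/c)=\e_q(m^3)\widehat u(mN/c)$.
\end{proof}

\subsection{The complete sums}

Given $a$, write $c=c_1c_2$, where $c_1$ is the product of the primes $p\nmid6a$ that divide $c$ exactly once.

\begin{proposition}\label{prop:complete}
Uniformly in $a$ and $\ell$, we have $\mathfrak S(\ell;a,c)\ll c^\eps c_1^{1/2}c_2$.
\end{proposition}

\begin{proof}
Opening the Kloosterman sum, we have
\[
  \mathfrak S(\ell;a,c)=\frac1q\sum_{m\bmod q}\ \sum_{x\bmod c}\
  \sideset{}{^*}\sum_{d\bmod c}
  \e_q\bigl(27a(d+a\bar dx^3+mx)-m^3-\ell m\bigr).
\]
The numbers $c_1$ and $q_2=27ac_2$ are coprime. So $\e_q(n)=\e_{q_2}(bn)\prod_{p\mid c_1}\e_p(b_pn)$ for certain units $b\bmod q_2$ and $b_p\bmod p$. By the Chinese remainder theorem, $\mathfrak S(\ell;a,c)$ factors accordingly as $\mathfrak S_0\prod_{p\mid c_1}\mathfrak S_p$. The factor belonging to $q_2$ satisfies
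\begin{align*}
  |\mathfrak S_0|
  &\le\frac1{c_2}\sum_{m\bmod c_2}
   \Bigl|\sum_{x\bmod c_2}S(b,bax^3;c_2)\e_{c_2}(bmx)\Bigr|\\
  &\le\Bigl(\sum_{x\bmod c_2}|S(b,bax^3;c_2)|^2\Bigr)^{1/2}\le\tau(c_2)c_2,
\end{align*}
by Cauchy--Schwarz, Parseval and \eqref{eq:weil}. (This is the argument used in \cite{HS} for higher prime powers.)

Now let $p\mid c_1$ and work in $\F_p$. Put $\psi(n)=\e_p(27b_pn)$ and $k=\ell/9$. Replacing $(d,x,m)$ by $(d/a,x/a,3r)$ gives
\[
  p\,\mathfrak S_p=\sum_{r,x}\psi(3rx-r^3-kr)\sum_{d\ne0}\psi(d+x^3/d).
\]
The inner sum equals
\[
  \sum_{yz=x}\psi\bigl(yz(y+z)\bigr)-2p\,\mathbf 1_{x=0}.
\]
For $x\ne0$ this is the substitution $d=xy$, and for $x=0$ both expressions equal $-1$. Thus
\[
  p\,\mathfrak S_p=\sum_{r,y,z}\psi\bigl(yz(y+z+3r)-r^3-kr\bigr)
  -2p\sum_r\psi(-r^3-kr).
\]
After the shift $(y,z)\mapsto(y-r,z-r)$, the first phase becomes
\[
  yz(y+z)-r(y^2+yz+z^2+k),
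\]
which is linear in $r$. The $r$-sum forces $y^2+yz+z^2=-k$, and then $yz(y+z)=-y^3-ky$. For each $y$ there are $1+\chi(-3y^2-4k)$ such values of $z$. We arrive at
\[
  \mathfrak S_p=\sum_y\bigl(\chi(-3y^2-4k)-1\bigr)\psi(-y^3-ky),
\]
the formula that \cite{HS} obtains from Gauss sums. By \eqref{eq:weil2}, $|\mathfrak S_p|\le6\sqrt p$. When $k=0$, the value $\chi(-3y^2)$ is constant for $y\ne0$, and the first bound in \eqref{eq:weil2} suffices. Multiplying the local bounds proves the proposition.
\end{proof}

\subsection{Bounding the Kloosterman term}

\begin{proposition}\label{prop:off}
We have $\mathcal O\ll T^{5/2+\eps}/M$.
\end{proposition}

\begin{proof}
Fix $a$ and $c$, take $N$ as in Lemma~\ref{lem:summation}, and put
\[
  Y=aN=\left(\frac{acX}{4\pi}\right)^{2/3},\qquad
  B(a,c)=\max_\ell|\mathfrak S(\ell;a,c)|.
\]
By \eqref{eq:Z} and \eqref{eq:u},
\[
  Z_{a,c}(w)=T^{2\theta}X^{1/2}Y^{-1/2-w}\sum_nS(1,an^3;c)\,u(n/N).
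\]
We apply Lemma~\ref{lem:summation}, then \eqref{eq:sampling} with $L=27Y$, and then Lemma~\ref{lem:norms}. Since $X\le T^2$, this gives
\begin{equation}\label{eq:Zbound}
  Z_{a,c}(w)\lesssim B(a,c)\left(\frac XY\right)^{1/2}
  \left(\frac{T^2}Y\right)^{\theta}\frac{Y+T^2}M
  \qquad\left(\tfrac14<\theta\le\tfrac32\right).
\end{equation}

By Lemma~\ref{lem:bessel}, the terms of \eqref{eq:Z} are $\lesssim_{a,c,T}n^{-5/4}$ for $0\le\theta\le4$. We may therefore move the contour in \eqref{eq:O} separately for each pair $(a,c)$. Let $\eps\le1/12$. We choose $\theta=5/4+3\eps$ if $Y\ge T^2$, and $\theta=1/4+3\eps$ otherwise. In both cases \eqref{eq:Zbound} becomes
\[
  Z_{a,c}(w)\lesssim B(a,c)\frac{T^{5/2+6\eps}}M\frac{X^{1/2}}{Y^{3/4+3\eps}}
  \ll\frac{T^{5/2+6\eps}}M\frac{B(a,c)}{(ac)^{1/2+2\eps}}.
\]
Proposition~\ref{prop:complete} now yields
\[
  \mathcal O\ll\frac{T^{5/2+6\eps}}M
  \sum_{a\in\mathcal P}\sum_{c\ge1}\frac1{c_1^{1+\eps}(ac_2)^{1/2+\eps}}.
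\]
Each prime factor of $c_2$ either divides $6a$ or divides $c_2$ at least twice. So $b=36ac_2$ is powerful, and the double sum is
\[
  \ll\zeta(1+\eps)\sum_{b\in\mathcal P}\frac{\tau(b)}{b^{1/2+\eps}}
  =\zeta(1+\eps)\prod_p\bigl(1+O(p^{-1-2\eps})\bigr)\ll1.
\]
Replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $M\le T$, both $T^{1+\eps}$ and $MT^{1/2+\eps}$ are at most $T^{5/2+\eps}/M$. Hence \eqref{eq:decomposition}, Lemma~\ref{lem:diag} and Proposition~\ref{prop:off} give
\[
  \mathcal M=\frac13TM\int_\R h(x)\dd x+O\!\left(\frac{T^{5/2+\eps}}M\right).
\]
It remains to remove the term $h((t_\phi+T)/M)$ from $g(t_\phi)$. This term is $O_A((t_\phi+T)^{-A})$ for every $A$, because $M\le T^{1-\delta}$. Also $L(1/2,\sym^3\phi)\ll t_\phi^{9}$ by Lemma~\ref{lem:afe} and \eqref{eq:edge}. By \eqref{eq:weyl}, the term contributes $O(1)$ to $\mathcal M$, and the theorem follows.
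\end{proof}

\end{document}
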